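# Isobars and the Liouville theorem for steady Euler flows in a disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhan proved that a steady planar Euler flow in a disk with exactly one interior stagnation point is circular. Their proof rests on Brock's theory of continuous Steiner symmetrization. We give a short elementary proof, by applying the isoperimetric inequality to the sublevel sets of the pressure. With one more lemma, the same argument proves the conjecture of Hamel and Nadirashvili for bounded flows in a punctured disk.

## 1. Introduction

Let $D\subset\mathbb R^2$ be an open disk centered at the origin, with outer normal $n$. We consider classical solutions of

$$
v\cdot\nabla v=-\nabla P,\qquad \operatorname{div}v=0,\qquad v\cdot n=0\ \text{ on }\partial D. \tag{1}
$$

A flow is *circular* if $x\cdot v(x)\equiv0$.

**Theorem 1** (Wang–Zhan [11]). *Let $v\in C^2(\overline D)$ solve (1) in $D$, and suppose that $v$ has exactly one zero $z$ in $D$. Then $z=0$ and $v$ is circular.*

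The velocity may vanish on part or all of $\partial D$. The zero $z$ may be degenerate, and the vorticity $\omega=\partial_1v_2-\partial_2v_1$ may change sign.

### Previous results

Hamel and Nadirashvili [6] conjectured Theorem 1 for flows with $v\ne0$ on $\partial D$. It is the weak form of their Conjecture 1.12, in which $v$ is only assumed bounded near $z$.

The proof in [11] has two parts. First, a study of streamlines and gradient lines shows that the stream function solves $\Delta u+f(u)=0$ with $f$ continuous. Since $f$ need not be Lipschitz, the standard moving plane method does not apply. Second, the proof invokes Brock's local symmetry theorem [1, Theorem 7.2]. That theorem carries the main difficulty and requires the theory of continuous Steiner symmetrization.

In [12], Wang and Zhan combined Brock's theory with moving planes to prove Conjecture 1.12 under the extra hypothesis $\omega\in L^1(D)$. They asked whether this hypothesis can be removed. The proofs in [11, 12] are the only proofs of Theorem 1 that we know.

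### What is new

Our main contribution is the proof of Theorem 1 in Section 2. It uses no semilinear equation, symmetrization, moving planes or maximum principle.

The idea is that the direction of $v$ turns monotonically, and exactly once, along the boundary of a sublevel set of $P$. The isoperimetric inequality turns this into a lower bound for the kinetic energy. The virial identity shows that the bound is attained, and equality forces the flow to be circular.

Section 3, which is not needed for Theorem 1, extends the argument to prove Conjecture 1.12 of [6]. This answers the question in [12], and to our knowledge it is new.

**Theorem 2.** *Let $z\in D$, and let $v\in C^2(\overline D\setminus\{z\})$ be a bounded solution of (1) in $D\setminus\{z\}$ with no zero in $D\setminus\{z\}$. Then $z=0$ and $v$ is circular.*

### Sources of the ideas

Playing the isoperimetric inequality against a Pohozaev (virial) identity is an idea of P.-L. Lions [8]; see also [7, 10] and, for Euler flows, [2]. Those arguments use the level sets of $u$ and need a sign condition on $f$ or on the vorticity. Using the pressure instead removes the sign condition.

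The angle of the velocity was used to prove rigidity in [5] and [4]. Its winding along level curves of the pressure is used by Gui, Li, Xie and Xu [3] to obtain pressure estimates. We claim no novelty for that observation or for the identities in Step 2 below.

### Tools

A *region* means a nonempty bounded open set $E$ bounded by finitely many disjoint piecewise $C^1$ Jordan curves. We orient $\partial E$ with $E$ on the left. We write $|\cdot|$ for the area of a region and for the length of a curve. Besides Green's theorem, Section 2 uses four classical facts.

* **Hopf's Umlaufsatz.** The tangent of a regular $C^2$ Jordan curve, traversed counterclockwise, turns by $2\pi$.
* **Sard's theorem.** Almost every number is a regular value of a given $C^2$ function of one or two variables.
* **The coarea formula.** If $U\subset\mathbb R^2$ is open, $P\in C^1(U)$ and $g\ge0$ is Borel, then $\int_U g|\nabla P|\,dx=\int_{\mathbb R}\int_{U\cap\{P=p\}}g\,ds\,dp$.
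* **The isoperimetric inequality** [9]. Every region satisfies $4\pi|E|\le|\partial E|^2$, with equality only for disks.

## 2. Proof of Theorem 1

Rescale so that $D$ is the unit disk. Write $a^\perp=(-a_2,a_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. By (1), $P\in C^2(\overline D)$. Where $v\neq0$, write locally

$$v=|v|(\cos\phi,\sin\phi).$$

The angle $\phi$ is defined modulo $2\pi$, so $d\phi$ is a well-defined closed form on $\{v\ne0\}$.

### Step 1. The velocity turns once around $z$

Write $v=\nabla^\perp u$ with $u=0$ on $\partial D$. The function $u$ is not constant, and $z$ is its only possible interior extremum point. Replacing $v$ by $-v$ if necessary, we therefore have

$$0<u<u(z)\quad\text{in }D\setminus\{z\}.$$

For $0<t<u(z)$, each component $\Gamma$ of $\{u=t\}$ is a regular Jordan curve along which $v$ is tangent and nonzero. By the Umlaufsatz, $\int_\Gamma d\phi=2\pi$. Since $d\phi$ is closed, $\Gamma$ encloses $z$, and $d\phi$ has integral $2\pi$ over small circles about $z$.

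Green's theorem now gives, for every region $E\subset D$ with $z\notin\partial E$ and $v\ne0$ on $\partial E$,

$$
\int_{\partial E}d\phi=\begin{cases}2\pi,& z\in E,\\ 0,& z\notin E.\end{cases} \tag{2}
$$

### Step 2. Three identities for the pressure

Since $\partial_1v_1=-\partial_2v_2$, we have $v_1\nabla v_2-v_2\nabla v_1=(v\cdot\nabla v_2,\,-v\cdot\nabla v_1)$. By (1), this says

$$
|v|^2\nabla\phi=\nabla^\perp P. \tag{3}
$$

Next, (1) gives Bernoulli's law $\nabla(P+\frac12|v|^2)=-\omega v^\perp$. On $\partial D$ the vector $v^\perp$ has no tangential component, so $P+\frac12|v|^2$ is constant there. Add a constant to $P$ so that

$$
P=-\tfrac12|v|^2\le0\quad\text{on }\partial D. \tag{4}
$$

Finally, by (1) the field $X=(x\cdot v)v+Px$ has divergence $|v|^2+2P$. On $\partial D$ we have $X\cdot n=P$. This gives the virial identity

$$
\int_D\big(|v|^2+2P\big)\,dx=\int_{\partial D}P\,ds. \tag{5}
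$$

### Step 3. An inequality for each isobar

Call $p<0$ *good* if $p\neq P(z)$ and $p$ is a regular value of both $P|_D$ and $P|_{\partial D}$. By Sard's theorem, almost every $p<0$ is good. For good $p$, put

$$
E_p=\{x\in D:P<p\},\qquad \Sigma_p=\{x\in D:P=p\},\qquad A_p=\{x\in\partial D:P<p\},
$$

and

$$
\delta(p)=\int_{\Sigma_p}\frac{|v|^2}{|\nabla P|}\,ds+|A_p|-2|E_p|.
$$

**Claim.** *For good $p$ we have $\delta(p)\ge0$. If $\delta(p)=0$, then $v\cdot\nabla P=0$ on $\Sigma_p$.*

If $E_p$ is empty, so are $\Sigma_p$ and $A_p$, and there is nothing to prove. Otherwise $E_p$ is a region. Its boundary consists of $\Sigma_p$, $A_p$, and finitely many corners where the two meet transversally.

Since $p\ne P(z)$, we have $z\notin\partial E_p$. By (4), any zero of $v$ on $\partial D$ has $P=0>p$, so it does not lie on $\partial E_p$ either. Thus (2) applies to $E_p$.

Let $k=d\phi/ds$ along $\partial E_p$. On $\Sigma_p$ the unit tangent is $\nabla^\perp P/|\nabla P|$, so (3) determines $k$ there. On $A_p$ the velocity is nonzero and tangent to the unit circle. Hence

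$$
k=\frac{|\nabla P|}{|v|^2}\ \text{ on }\Sigma_p,\qquad k=1\ \text{ on }A_p.
$$

In particular $k>0$, so (2) forces $\int_{\partial E_p}k\,ds=2\pi$. The isoperimetric and Cauchy–Schwarz inequalities give

$$
4\pi|E_p|\le|\partial E_p|^2\le\int_{\partial E_p}k\,ds\int_{\partial E_p}\frac{ds}{k}
=2\pi\left(\int_{\Sigma_p}\frac{|v|^2}{|\nabla P|}\,ds+|A_p|\right). \tag{6}
$$

This is the inequality $\delta(p)\ge0$.

If $\delta(p)=0$, both inequalities in (6) are equalities. Then $E_p$ is a disk and $k$ is the constant $2\pi/|\partial E_p|$. So $v$ turns at the same rate as the outer normal $\nu$ of this disk, and $v\cdot\nu=c|v|$ on $\partial E_p$ for some constant $c$. Since $v\cdot\nu=-du/ds$ has integral zero, $c=0$. On $\Sigma_p$ the normal $\nu$ is parallel to $\nabla P$, and the Claim follows.

### Step 4. Equality holds

Let $U=\{x\in D:P<0,\ \nabla P\ne0\}$. Integrate $\delta$ over $p<0$, using the coarea formula for its first term and Fubini's theorem for the other two. By (4), and then by (5),

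$$
\begin{aligned}
0\le\int_{-\infty}^0\delta(p)\,dp
&=\int_U|v|^2\,dx-\int_{\partial D}P\,ds+2\int_{\{P<0\}}P\,dx\\
&=-\int_{D\setminus U}|v|^2\,dx-2\int_{\{P>0\}}P\,dx\ \le\ 0.
\end{aligned}
$$

Hence $\delta(p)=0$ for almost every $p<0$, and $D\setminus U$ has measure zero. By the Claim and the coarea formula, $\int_U|v\cdot\nabla P|\,dx=0$. By continuity,

$$
v\cdot\nabla P=0\quad\text{in }D\setminus\{z\}. \tag{7}
$$

### Step 5. Conclusion

By (3) and (7),

$$|v|^2\,\nabla u\cdot\nabla\phi=\nabla u\cdot\nabla^\perp P=-v\cdot\nabla P=0\quad\text{in }D\setminus\{z\}.$$

So the direction of $v$, and with it the direction of $\nabla u$, is constant along each trajectory of $\nabla u/|\nabla u|$. These trajectories are therefore straight segments.

The maximal forward trajectory from a point $x\in D\setminus\{z\}$ ends on $\partial D$ or at $z$. Since $u(x)>0$ and $u$ increases along it, it ends at $z$. Thus $\nabla u(x)$ is parallel to $x-z$.

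It follows that $u$ is constant on each circle $|x-z|=r\le1-|z|$. The largest of these circles touches $\partial D$, so $u=0$ on it. Since $u>0$ in $D$, this circle is $\partial D$. Hence $z=0$ and $x\cdot v=x\cdot\nabla^\perp u\equiv0$. ∎

## 3. The punctured disk: proof of Theorem 2

Again let $D$ be the unit disk. The flux of $v$ through $\partial D$ vanishes, so $v=\nabla^\perp u$ in $\overline D\setminus\{z\}$, with $u=0$ on $\partial D$. Since $v$ is bounded, $u$ extends continuously to $z$.

Step 1 and identities (3) and (4) hold with the same proofs. The streamline through $x$ is a Jordan curve enclosing $z$. It shrinks to $z$ as $x\to z$, because $z$ is the only maximum point of $u$. It remains to define $P(z)$ and to justify (5).

**Lemma.** *As $x\to z$, $P(x)$ has a limit in $[-\infty,\infty)$.*

*Proof.* We combine Bernoulli's law with the standard Caccioppoli and Courant–Lebesgue arguments. Taking the curl of $\nabla\phi$ in (3) gives

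$$
\operatorname{div}\big(|v|^{-2}\nabla P\big)=0\quad\text{in }D\setminus\{z\}. \tag{8}
$$

So $P$ obeys the maximum and minimum principles on compact subsets of $D\setminus\{z\}$.

Suppose that there are real numbers $p,q$ with

$$\liminf_{x\to z}P<q<p<\limsup_{x\to z}P.$$

Then every sufficiently small Jordan curve enclosing $z$ contains a point where $P>p$ and a point where $P<q$. Indeed, otherwise $P\le p$ (or $P\ge q$) on a nested sequence of such curves shrinking to $z$. The same bound would hold between consecutive curves, and hence near $z$, contrary to the choice of $p$ and $q$.

Apply this first to the streamlines, on which $P+\frac12|v|^2$ is constant. We get $P+\frac12|v|^2>p$ in some punctured disk $B=\{0<|x-z|<\rho\}$. So $w=\max(p-P,0)$ satisfies $w\le\frac12|v|^2$ in $B$. Test (8) with $\eta^2w$, where $\eta\in C_c^\infty(B)$, and use the Cauchy–Schwarz inequality:

$$
\int\eta^2\frac{|\nabla w|^2}{|v|^2}\,dx\le4\int\frac{w^2}{|v|^2}|\nabla\eta|^2\,dx\le\int|v|^2|\nabla\eta|^2\,dx.
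$$

We may take $\eta=1$ on $\{\varepsilon<|x-z|<\rho/2\}$, with $\int|\nabla\eta|^2$ bounded independently of $\varepsilon$. Since $v$ is bounded, $\nabla w$ is square integrable near $z$.

On the other hand, on every small circle $|x-z|=r$ the function $w$ takes the value $0$ and a value larger than $p-q$. Hence, for almost every small $r$,

$$\int_{|x-z|=r}|\nabla w|^2\,ds\ge\frac{(p-q)^2}{2\pi r}.$$

The right side is not integrable at $r=0$. This contradiction shows that the limit exists in $[-\infty,\infty]$.

Suppose the limit is $+\infty$, and take a regular value $p>0$. By (4), $\{P>p\}\cup\{z\}$ is a region with closure in $D$. Along its boundary $d\phi/ds=-|\nabla P|/|v|^2<0$, which contradicts (2). ∎

Let $P(z)$ denote this limit. Then $P:\overline D\to[-\infty,\infty)$ is continuous, and Step 3 holds word for word.

To obtain (5), it suffices to show that $P\in L^1(D)$ and that the flux of $X=(x\cdot v)v+Px$ out of suitable neighborhoods shrinking to $z$ tends to zero. If $P(z)$ is finite, then $P$ and $X$ are bounded, and small disks will do.

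If $P(z)=-\infty$, use the sets $E_p$, which shrink to $z$ as $p\to-\infty$. For $p<p_0:=\min_{\partial D}P$ the set $A_p$ is empty. So (6) and the coarea formula give

$$
4\pi\int_{-\infty}^{p_0}|E_p|\,dp\le\int_{-\infty}^{p_0}|\partial E_p|^2\,dp\le2\pi\int_D|v|^2\,dx<\infty.
$$

Since $P$ is bounded above, this shows that $P\in L^1(D)$. It also yields good values $p_j\to-\infty$ with $|p_j|\,|\partial E_{p_j}|^2\to0$. The flux of $X$ out of $E_{p_j}$ is

$$2p_j|E_{p_j}|+O\big(|\partial E_{p_j}|\big),$$

which tends to zero by the isoperimetric inequality.

Thus (5) holds in both cases. Steps 4 and 5 now apply without change, and Theorem 2 follows. ∎
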